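\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\imag}{\mathrm{i}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Potentials without determinants]{Potentials without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simple proof of Rai\c{t}\u{a}'s theorem that a homogeneous differential operator has constant rank precisely when it has an exact potential in frequency space. The potential is defined by a one--line recursion on the rank. Its verification uses only orthogonal projections and the Rank--Nullity Theorem.
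\end{abstract}
\maketitle

\section{Introduction}
Many problems in continuum mechanics lead to the minimization of an energy
\begin{align*}
\mathscr{E}[w]=\int_\Omega f(w(x))\,\mathrm{d}x
\end{align*}
among fields obeying a linear differential constraint $\cala w=0$. For $\cala=\operatorname{curl}$, such fields are locally gradients, and weak lower semi--continuity of $\mathscr{E}$ is governed by the quasiconvexity condition of \textsc{Morrey} \cite{Morrey}. \textsc{Fonseca} and \textsc{M\"uller} \cite{FM99} extended this theory to operators of \emph{constant rank}, i.e., those for which the rank of the symbol $\cala(\xi)$ is the same at all $\xi\neq0$, a condition which goes back to \textsc{Schulenberger} and \textsc{Wilcox} \cite{SW} and to \textsc{Murat} \cite{Murat}. The operator that takes the place of the gradient in this generality was found by \textsc{Rai\c{t}\u{a}}.

\begin{theorem}[{\cite[Thm.~1]{R19}}]\label{thm:main}
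For a homogeneous, linear, constant coefficient differential operator $\cala$ on $\R^n$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\cala$ has constant rank.
\item[\rm(b)] Some homogeneous, linear, constant coefficient differential operator $\B$ on $\R^n$ satisfies
\begin{align}\label{eq:exact}
\ker\cala(\xi)=\im\B(\xi)\qquad\text{for all }\xi\in\R^n\setminus\{0\}.
\end{align}
\end{enumerate}
\end{theorem}

The substance of the theorem is the construction of the \emph{potential} $\B$, whose symbol has to be a polynomial. In \cite{R19}, it is extracted from \textsc{Decell}'s formula \cite{Decell} for the Moore--Penrose inverse, which rests on the Cayley--Hamilton Theorem. \textsc{H\"ark\"onen}, \textsc{Nicklasson}, and \textsc{Rai\c{t}\u{a}} \cite{HNR} obtain a potential from the syzygies of $\cala$, by commutative algebra. The simplest proofs that we know of are the following two. \textsc{Rai\c{t}\u{a}} \cite{R24} divides the characteristic polynomial of $\cala(\xi)^*\cala(\xi)$ by a power of the variable, evaluates the quotient at this matrix, and identifies the result by the Spectral Theorem. \textsc{Arroyo-Rabasa} and \textsc{Simental} \cite{ARS} describe the image of $\cala(\xi)^*$ by the vanishing of exterior products, and then dualize. Both proofs are short because they draw on the theory of determinants: the first for the fact that the elementary symmetric functions of the eigenvalues are polynomials in the entries, the second for the fact that exterior products, i.e., minors, detect linear independence.

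The purpose of this note is to show that this theory is not needed, and that nothing has to be put in its place. For a single equation $a\cdot w=0$ with $a\neq0$, the solutions form the image of $|a|^2\id-aa^*$. Substituting them into a system that contains this equation lowers the rank by one, so we can use induction. The only obstacle is that the chosen equation may become trivial at some frequencies. We therefore make no choice: we perform the step for every equation and add the results. A trivial equation contributes zero, and all the others contribute \emph{positive} multiples of the \emph{same} projection, so that nothing cancels.

The resulting proof is the formula \eqref{eq:F} together with the two identities \eqref{eq:ker} and \eqref{eq:term}. It involves no determinants, eigenvalues, exterior powers, duality, or generalized inverses. As in \cite{R19,R24}, it gives a square symbol $\B(\xi)$ which is a multiple of the orthogonal projection onto $\ker\cala(\xi)$. The cost is in the order of $\B$, on which Theorem~\ref{thm:main} makes no claim: if $\cala$ has order $k$ and rank $r$, we obtain $(3^r-1)k$, compared with $2rk$ in \cite{R19,R24} and $rk$ in \cite{ARS}.

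The rank--lowering step itself is classical. It is a Gram--Schmidt step with the denominator cleared, and a case of \textsc{Wedderburn}'s rank reduction (see \cite{CFG}). The same step, taken over all rows and weighted by their squared lengths, appears in the volume sampling algorithm of \textsc{Deshpande} and \textsc{Rademacher} \cite{DR}, where it is analyzed through characteristic polynomials. We have not seen it used to construct potentials. For the easy implication (b)$\implies$(a) we claim no novelty, and reproduce the semi--continuity argument of \cite{ARS}.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:Aqc} we check that our potential serves for the application to $\cala$--quasiconvexity, where the order plays no role.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We first fix notation. After a choice of bases, a homogeneous operator of order $k$ and its symbol are given by
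\begin{align*}
\cala w=\sum_{|\alpha|=k}\cala_\alpha\partial^\alpha w\quad\text{for }w\colon\R^n\to\R^N,\qquad\cala(\xi)=\sum_{|\alpha|=k}\xi^\alpha\cala_\alpha\quad\text{for }\xi\in\R^n,
\end{align*}
where $\cala_\alpha\in\R^{m\times N}$. Thus such operators correspond to matrices whose entries are $k$--homogeneous polynomials in $\xi$. As in \cite{R19}, we allow both $k=0$ and the zero operator. We write $M^*$ for the transpose of $M$ and $\proj_E$ for the orthogonal projection onto a subspace $E\subset\R^N$.

For $a\in\R^N$, let
\begin{align*}
T_a\coloneqq|a|^2\id-aa^*\in\R^{N\times N},
\end{align*}
so that $T_0=0$, $T_aa=0$, and $T_av=|a|^2v$ for $v\perp a$. We define maps $F_r\colon\R^{m\times N}\to\R^{N\times N}$ by
\begin{align}\label{eq:F}
F_0(M)\coloneqq\id,\qquad F_r(M)\coloneqq\sum_{i=1}^mT_{a_i}\,F_{r-1}(MT_{a_i})\quad\text{for }r\geq1,
\end{align}
where $a_1,\ldots,a_m\in\R^N$ are the rows of $M$. Since $T_{a_i}$ is quadratic and $MT_{a_i}$ is cubic in $M$, the entries of $F_r(M)$ are homogeneous polynomials in those of $M$, of degree $2+3(3^{r-1}-1)=3^r-1$ by induction.

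\begin{lemma}\label{lem:F}
If $M\in\R^{m\times N}$ has rank $r$, then $F_r(M)$ is a positive multiple of $\proj_{\ker M}$.
\end{lemma}
\begin{proof}
We use induction on $r$. If $r=0$, then $\proj_{\ker M}=\id=F_0(M)$. If $r\geq1$, then $M$ has a non--zero row, and the zero rows contribute nothing to \eqref{eq:F}. It is thus enough to show that each row $a\neq0$ contributes a positive multiple of $\proj_{\ker M}$.

As $a$ is a row of $M$, we have $\ker M\subset a^\perp$. Moreover, $MT_a(v+ta)=|a|^2Mv$ for $v\perp a$ and $t\in\R$. Hence
\begin{align}\label{eq:ker}
\ker(MT_a)=\ker M\oplus\R a,
\end{align}
and the sum is orthogonal. In particular, $MT_a$ has rank $r-1$, and the induction hypothesis gives $c>0$ such that
\begin{align}\label{eq:term}
T_a\,F_{r-1}(MT_a)=c\,T_a\left(\proj_{\ker M}+\proj_{\R a}\right)=c\,|a|^2\proj_{\ker M},
\end{align}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (sufficiency)]
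Let $\cala$ have order $k$ and constant rank $r$, and put
\begin{align}\label{eq:B}
\B(\xi)\coloneqq F_r(\cala(\xi))\qquad\text{for }\xi\in\R^n.
\end{align}
The entries are homogeneous polynomials of degree $(3^r-1)k$, and \eqref{eq:exact} holds by Lemma~\ref{lem:F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (necessity)]
By \eqref{eq:exact}, we have $\rank\cala(\xi)+\rank\B(\xi)=N$ for $\xi\neq0$. Columns that are linearly independent at a point $\xi_0\neq0$ remain so nearby. Hence, near $\xi_0$, neither rank is smaller than it is at $\xi_0$, and since the sum is fixed, neither is larger. Thus $\rank\cala(\cdot)$ is locally constant on $\R^n\setminus\{0\}$. If $n\geq2$, this set is connected, so the rank is constant. If $n=1$, the rank is constant because $\cala(\xi)=\xi^k\cala(1)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Two known complements follow from the same lemma.

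\begin{remark}
If $\B$ is a homogeneous operator of constant rank $s$, then for $\xi\neq0$ the matrix $\cala(\xi)\coloneqq F_s(\B(\xi)^*)$ is a positive multiple of the projection onto $(\im\B(\xi))^\perp$. It therefore defines an exact annihilator of $\B$, cf.\ \cite[Sec.~2]{R19}. Also, if $\cala(\cdot)$ is an arbitrary matrix polynomial, then \eqref{eq:B} is a polynomial whose image is $\ker\cala(\xi)$ wherever $\rank\cala(\xi)=r$. With $r$ the maximal rank, this is the first assertion of \cite[Thm.~1]{R24}.
\end{remark}

We end the section with two examples. For $\cala=\operatorname{div}$, formula \eqref{eq:B} reads $\B(\xi)=T_\xi$, i.e., $\B=\Delta-\nabla\operatorname{div}$. For $\cala=\operatorname{curl}$ on $\R^3$, we have $r=2$, the rows are $a_i=e_i\times\xi$, and the $i$--th term of \eqref{eq:F} is $|a_i|^6\xi\xi^*$. Thus
\begin{align*}
\B(\xi)=\sum_{i=1}^3\left(|\xi|^2-\xi_i^2\right)^3\xi\xi^*.
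\end{align*}
Here one sees why we add over the rows: each term vanishes on a coordinate axis, whereas the sum vanishes only at the origin.

\section{$\cala$--quasiconvexity}\label{sec:Aqc}
Theorem~\ref{thm:main} is used in \cite[Sec.~3]{R19} to write the periodic test fields in the definition of $\cala$--quasiconvexity as $\B u$, by means of the Moore--Penrose inverse of $\B(\xi)$. For a potential whose symbol is a multiple of the projection, division by a scalar is enough. Below, $\mathbb{T}_n\coloneqq\R^n/\mathbb{Z}^n$.

\begin{corollary}
Let $\cala$ have order $k$ and constant rank $r$, and let $\B$ be given by \eqref{eq:B}. If $w\in\mathrm{C}^\infty(\mathbb{T}_n,\R^N)$ has zero mean and $\cala w=0$, then $w=\B u$ for some $u\in\mathrm{C}^\infty(\mathbb{T}_n,\R^N)$.
\end{corollary}
\begin{proof}
The Fourier coefficients of $w$ satisfy $\hat w(0)=0$ and $\cala(\xi)\hat w(\xi)=0$. If $r=N$, this forces $w=0$, and we take $u=0$. If $r<N$, taking traces in Lemma~\ref{lem:F} shows that
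\begin{align*}
\B(\xi)=c(\xi)\proj_{\ker\cala(\xi)}\quad\text{for }\xi\neq0,\qquad\text{where }c(\xi)\coloneqq\frac{\operatorname{tr}\B(\xi)}{N-r}>0.
\end{align*}
The polynomial $c$ is homogeneous of even degree $l\coloneqq(3^r-1)k$. It is therefore even, and bounded below on $\mathbb{Z}^n\setminus\{0\}$ by its positive minimum over the unit sphere. It follows that
\begin{align*}
u(x)\coloneqq(2\pi\imag)^{-l}\sum_{\xi\in\mathbb{Z}^n\setminus\{0\}}\frac{\hat w(\xi)}{c(\xi)}\,\mathrm{e}^{2\pi\imag x\cdot\xi}
\end{align*}
is real and smooth. Since $\B(\xi)\hat w(\xi)=c(\xi)\hat w(\xi)$, termwise differentiation gives $\B u=w$.
\end{proof}

The passage from periodic to compactly supported $u$ in \cite[Sec.~3]{R19} is a rescaling and cut--off argument valid for potentials of any order, so it applies to \eqref{eq:B} without change.

\end{document}
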